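\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pop}[1]{\langle #1\rangle}
\newcommand{\axiom}[1]{\par\medskip\noindent\textbf{#1}:}
\newcommand{\done}{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}
\title{QALYs, PALYs and their hybrids:\\ How much separability is needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen, Moreno-Ternero and {\O}sterdal derive compromises between \textit{quality-adjusted life years} (QALYs) and \textit{productivity-adjusted life years} (PALYs) from two invariance axioms and seven background axioms, including separability of every group. We replace the seven by the zero condition, one-person continuity and separability of a single group. We also correct the resulting parameter range and determine exactly which collections of separable groups suffice. Without completeness, or with measurability instead of continuity, the linear structure is guaranteed exactly when a separable proper group has at least as many members as there are health states. Below that threshold, a group of size $k\ge2$ forces $k$ linear levels of priority on a measurable ordering, and no more.
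\end{abstract}

\section{Introduction}

Health programmes change how long people live, how well they live, and how much they can contribute. Priorities among programmes are usually set by weighting life years and adding them up. QALYs weight them by health, and PALYs by productivity. An axiomatic foundation tells a planner what such a sum commits her to, and it is more persuasive the less it assumes.

Hansen et al.\ (2024) provided foundations for compromises between QALYs and PALYs.\footnote{Theorem numbers refer to the arXiv version of their paper. The model extends those of {\O}sterdal (2005) and Hougaard et al.\ (2013).} Their Theorem 8 obtains weighted life years from indifference to transfers of lifetime between otherwise identical people. Their Theorem 6 adds a similar axiom for productivity and obtains their broadest compromise, the QALY-PQALY family. Both results presuppose complete preferences and seven COMMON axioms. Among other things, these exclude states worse than death and require that every group can be evaluated without regard to the rest of society. Hansen et al.\ (2026) retain all seven in their study of equity-sensitive evaluation.

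This paper determines how much of that background is needed. First, one separable group is enough, provided it is neither a single person nor the whole population. Anonymity and the three monotonicity axioms can be deleted, and continuity is needed only when a single person is alive. The resulting family of \textit{hybrids} also reveals that the parameter range in their Theorem 6 is too narrow. Second, we describe what remains when only single individuals are separable, and list all collections of separable groups that lead to hybrids.

Third, we relax completeness and continuity. The size $k$ of the separable group then becomes decisive. If $k$ is at least the number of health states, we obtain unanimity rules and lexicographic rules built from hybrids. For every smaller $k$, both characterizations fail, however large the population. Our most delicate result identifies what survives for complete preferences: the first $k$ levels of priority are hybrids, whereas the next need not be.

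Several ideas are borrowed. Additivity is classically derived from full separability (Debreu, 1960) or overlapping separable groups (Gorman, 1968). Anonymity turns one group into many overlapping ones, but our first two theorems do not assume it, and we use neither result. For real-valued utilities, indifference to transfers is known to yield utilitarianism directly (Blackorby et al., 2002). The zero condition has long been exploited for individual preferences (Miyamoto et al., 1998; Bleichrodt and Miyamoto, 2003). Finally, the passage from a convex cone to a unanimity or lexicographic representation is standard (Dubra et al., 2004; Hausner and Wendel, 1952). Our task is to find out when a fixed population provides such a cone, and what can be said when it does not.\footnote{For related obstacles on discrete domains, see Kraft et al.\ (1959) and Beluhov (2026).}

Section 2 presents the model. Section 3 deals with one separable group, and Section 4 with separable individuals. Section 5 treats incomplete and discontinuous preferences. Section 6 discusses the results and Section 7 concludes. The proofs are in the Appendix.

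\section{Preliminaries}

The population is $N=\{1,\dots,n\}$, with $n\ge2$. The set $A$ of health states contains full health $a_\ast$ and at least one other state. It may be infinite. Individual $i$ has a \textit{profile} $d_i=(a_i,p_i,t_i)\in A\times[0,1]\times\R_+$, recording health, productivity and lifetime. We call $x_i=(a_i,p_i)$ her \textit{type}. The set of \textit{distributions} $d=(d_1,\dots,d_n)$ is $D$.

A distribution has a \textit{vacancy} if some lifetime is zero. We write $\pop{d_1,\dots,d_j}$ for the distribution in which the first $j$ individuals have the listed profiles and the others have $(a_\ast,1,0)$. We call $\pop{d_1}$ a \textit{solo} distribution.

\begin{example}
One place in a return-to-work programme can go to a healthy person or to a person in state $a\ne a_\ast$. A third person is unaffected. The outcomes are
$$d^{\Delta}=\begin{pmatrix}a_\ast&1&10\\ a&0&10\\ a_\ast&1&30\end{pmatrix};\qquad
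d^{\Lambda}=\begin{pmatrix}a_\ast&0&10\\ a&1&10\\ a_\ast&1&30\end{pmatrix}.$$
\end{example}

Social preferences $\succsim$ are a \textit{preorder} on $D$, that is, a reflexive and transitive relation. A complete preorder is an \textit{ordering}. An evaluation function $E:D\to\R$ \textit{represents} $\succsim$ when $d\succsim d'$ is equivalent to $E[d]\ge E[d']$. In Sections 3 and 4, $\succsim$ is an ordering.

\subsection{COMMON axioms and invariance axioms}

A group $S\subseteq N$ is \textit{separable} if, for all $d,d'\in D$,
$$(d_S,d_{N\setminus S})\succsim(d'_S,d_{N\setminus S})\iff(d_S,d'_{N\setminus S})\succsim(d'_S,d'_{N\setminus S}).$$
Individual $i$ is separable if $\{i\}$ is. The axioms in this subsection are those of Hansen et al.\ (2024). The first four are \textit{anonymity}, \textit{separability}, \textit{continuity} and the \textit{zero condition}.

\axiom{ANON} Each distribution is indifferent to its permutations.
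\axiom{SEP} Every group is separable.
\axiom{CONT} For each $d'$ and each fixed vector of health states in $d$, the sets of productivities and lifetimes with $d\succsim d'$, and with $d'\succsim d$, are closed.
\axiom{ZERO} Changing the type of an individual with zero lifetime yields an indifferent distribution.
\medskip

Three monotonicity axioms complete the COMMON list.

\axiom{FHPS} Replacing some $a_i$ by $a_\ast$, or some $p_i$ by $1$, is a weak improvement.
\axiom{LMFHP} If $x_i=(a_\ast,1)$, increasing $t_i$ is a strict improvement.
\axiom{PLD} Each distribution is weakly preferred to the one obtained by replacing some $t_i$ by $0$.
\medskip

The invariance axioms concern the recipient of a gain in time or in productivity. They apply to any two individuals, whatever the profiles of the others, and to every $c>0$ for which the profiles are defined.

\axiom{TICHP} $[(a,p,t+c),(a,p,t'),d_{N\setminus\{i,j\}}]\sim[(a,p,t),(a,p,t'+c),d_{N\setminus\{i,j\}}]$.
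\axiom{PICHT} $[(a,p+c,t),(a,p',t),d_{N\setminus\{i,j\}}]\sim[(a,p,t),(a,p'+c,t),d_{N\setminus\{i,j\}}]$.

\section{One separable group}

We weaken SEP to a requirement on one group, and CONT to \textit{solo continuity}.

\axiom{SEP$_k$} At least one group with exactly $k$ members is separable.
\axiom{SCONT} For each $a\in A$ and $d\in D$, the sets $\{(p,t):\pop{(a,p,t)}\succsim d\}$ and $\{(p,t):d\succsim\pop{(a,p,t)}\}$ are closed.
\medskip

A \textit{weighted life years} evaluation function has the form
\begin{equation}\label{eq:w}
E^w[d]=\sum_{i=1}^n w(a_i,p_i)t_i,
\end{equation}
where $w:A\times[0,1]\to\R$ is continuous in productivity. Weights may be negative.

\begin{theorem}\label{th:w}
Let $2\le k\le n-1$. The following statements are equivalent:
\begin{enumerate}
\item $\succsim$ is represented by a weighted life years evaluation function \eqref{eq:w}.
\item $\succsim$ satisfies SEP$_k$, SCONT, ZERO and TICHP.
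\end{enumerate}
\end{theorem}

Thus, a planner who accepts the last three axioms, and evaluates one particular pair of people independently of everybody else, must treat all groups that way. She must also be impartial.

A \textit{hybrid} evaluation function applies one set of quality weights to unproductive time and another to productive time. Formally,
\begin{equation}\label{eq:h}
E^h[d]=\sum_{i=1}^n\big(q_0(a_i)(1-p_i)+q_1(a_i)p_i\big)t_i,
\end{equation}
where $q_0,q_1:A\to\R$ are arbitrary. QALYs have $q_0=q_1$. PALYs have $q_0=0$ and $q_1=1$.

\begin{theorem}\label{th:h}
Let $2\le k\le n-1$. The following statements are equivalent:
\begin{enumerate}
\item $\succsim$ is represented by a hybrid evaluation function \eqref{eq:h}.
\item $\succsim$ satisfies SEP$_k$, SCONT, ZERO, TICHP and PICHT.
\end{enumerate}
None of the five axioms can be omitted.
\end{theorem}

The monotonicity axioms only restrict parameters. LMFHP says that $q_1(a_\ast)>0$, so we may normalize this weight to one. FHPS and PLD then amount to
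\begin{equation}\label{eq:range}
0\le q_0(a)\le q_1(a)\le q_1(a_\ast)=1,\qquad q_0(a)\le q_0(a_\ast)\qquad\text{for each }a\in A.
\end{equation}
Hence \eqref{eq:h} and \eqref{eq:range} describe the orderings that satisfy COMMON, TICHP and PICHT. Theorem 6 of Hansen et al.\ (2024) instead identifies them with the QALY-PQALY functions
$$E^\delta[d]=\delta\sum_{i=1}^n q(a_i)t_i+(1-\delta)\sum_{i=1}^n r(a_i)p_it_i,$$
where $\delta,q,r$ take values in $[0,1]$ and $q(a_\ast)=r(a_\ast)=1$. These are the hybrids that satisfy \eqref{eq:range} and also $q_1(a)-q_0(a)\le1-q_0(a_\ast)$. The axioms do not imply the last inequality.

Example 1 shows the difference. Let $E^\circ$ be the hybrid with $q_1=1$, $q_0(a_\ast)=1$ and $q_0=0$ elsewhere. It satisfies \eqref{eq:range}. It gives the place to the person in poor health, which no QALY-PQALY function strictly prefers.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
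&$E[d^\Delta]-E[d^\Lambda]$&Ranking\\\hline
QALYs, PALYs&$0$&$d^\Delta\sim d^\Lambda$\\\hline
$E^\delta$&$10(1-\delta)(1-r(a))$&$d^\Delta\succsim d^\Lambda$\\\hline
$E^\circ$&$-10$&$d^\Lambda\succ d^\Delta$\\\hline
\end{tabular}
\end{center}

\section{Separable individuals}

When only individuals are separable, lives better and worse than death can be kept in different accounts. For $w$ as in \eqref{eq:w}, let
$$G^+(d)=\sum_{i=1}^n\max\{w(x_i),0\}t_i,\qquad G^-(d)=\sum_{i=1}^n\max\{-w(x_i),0\}t_i.$$
A \textit{two-account} evaluation function is
\begin{equation}\label{eq:F}
E^F[d]=F(G^+(d),G^-(d)),
\end{equation}
where $F:\R_+^2\to\R$ is strictly increasing in its first variable and strictly decreasing in its second, with $F(g,0)=g$ and $F(0,b)=-b$.

\begin{theorem}\label{th:F}
Let $n\ge3$. The following statements are equivalent:
\begin{enumerate}
\item $\succsim$ is represented by a two-account evaluation function \eqref{eq:F}.
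\item $\succsim$ satisfies SCONT, ZERO and TICHP, and three individuals are separable.
\end{enumerate}
Moreover, for each $n\ge2$, SCONT, ZERO, TICHP, PLD and separability of two individuals characterize \eqref{eq:w} with $w\ge0$.
\end{theorem}

The only further contribution of a separable group is therefore a constant exchange rate between the accounts.

We can now say exactly which separability requirements lead to hybrids. Let $\mathcal S$ be a collection of nonempty proper subsets of $N$. Call it \textit{sufficient} for a list of axioms if every ordering that satisfies them, and makes each member of $\mathcal S$ separable, is represented by a hybrid. Let BASE consist of CONT, ZERO, FHPS, LMFHP, TICHP and PICHT.

\begin{theorem}\label{th:S}
The following statements hold:
\begin{enumerate}
\item $\mathcal S$ is sufficient for BASE if and only if it contains a group with at least two members. The same holds for BASE and ANON.
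\item $\mathcal S$ is sufficient for BASE and PLD if and only if either its groups cover at least two individuals, or $\mathcal S\neq\emptyset$ and $n>|A|$.
\item $\mathcal S$ is sufficient for BASE, PLD and ANON if and only if $\mathcal S\ne\emptyset$.
\end{enumerate}
\end{theorem}

\section{More general preferences}

A planner may suspend judgement when plausible weights disagree, or use productivity only to break ties in health. The first attitude violates completeness, and the second continuity. We now allow for each of them.

Let $I=A\times\{0,1\}$. The vector of \textit{totals} $T(d)\in\R_+^I$ is given by
$$T_{(a,0)}(d)=\sum_{i:a_i=a}(1-p_i)t_i,\qquad T_{(a,1)}(d)=\sum_{i:a_i=a}p_it_i.$$
Hybrids are the linear functions of the totals. A \textit{unanimity hybrid} is a preorder for which there is a set $\mathcal E$ of hybrids such that
$$d\succsim d'\iff E[d]\ge E[d']\ \text{ for each }E\in\mathcal E.$$
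It satisfies \textit{time scale independence} (e.g., Hansen et al., 2026).

\axiom{TSI} Multiplying all lifetimes in two distributions by the same positive number does not change their ranking.

\begin{theorem}\label{th:U}
Let $|A|\le k\le n-1$, and let $\succsim$ be a preorder. The following statements are equivalent:
\begin{enumerate}
\item $\succsim$ is a unanimity hybrid.
\item $\succsim$ satisfies ANON, SEP$_k$, CONT, ZERO, TICHP, PICHT and TSI.
\end{enumerate}
Without TSI, the axioms characterize the relations $d\succsim d'\iff T(d)-T(d')\in C$, where $C\subseteq\R^I$ is a closed set with $0\in C$ and $C+C\subseteq C$.
\end{theorem}

Next, we keep completeness and weaken continuity to \textit{measurability}.

\axiom{MEAS} For fixed vectors of health states in $d$ and $d'$, the set of productivities and lifetimes of both distributions for which $d\succsim d'$ is Borel.
\medskip

A \textit{lexicographic hybrid of depth $j$} ranks distributions lexicographically by $j$ linearly independent hybrids $E_1,\dots,E_j$. Depth zero means complete indifference.

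\begin{theorem}\label{th:L}
Let $|A|\le k\le n-1$, and let $\succsim$ be an ordering. The following statements are equivalent:
\begin{enumerate}
\item $\succsim$ is a lexicographic hybrid.
\item $\succsim$ satisfies ANON, SEP$_k$, MEAS, ZERO, TICHP and PICHT.
\end{enumerate}
\end{theorem}

For smaller groups, the top of this hierarchy survives. Say that $\succsim$ \textit{has $j$ linear levels} if there are linearly independent hybrids $E_1,\dots,E_j$ such that $d\succ d'$ whenever $(E_1[d],\dots,E_j[d])$ lexicographically exceeds $(E_1[d'],\dots,E_j[d'])$. Nothing is required when these vectors coincide.

\begin{theorem}\label{th:levels}
Let $A$ be finite and $2\le k\le n-1$. An ordering that satisfies ANON, SEP$_k$, MEAS, ZERO, PLD, TICHP and PICHT either has $k$ linear levels or is a lexicographic hybrid of depth less than $k$.
\end{theorem}

Each additional member of the separable group thus secures another level of priority.\footnote{MEAS cannot be omitted from Theorems \ref{th:L} and \ref{th:levels}. Rank first by $\sum t_i$ and then by $f(\sum p_it_i)$, where $f\neq0$ is additive and $f(1)=0$. The other axioms hold, but the only hybrids that are constant on indifference classes are multiples of $\sum t_i$.} Our last result shows that the bounds in all three theorems are best possible, for every population size.

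\begin{theorem}\label{th:sharp}
Let $1\le k\le n-1$ and $k<|A|$. Among the preferences that satisfy ANON, SEP$_k$, ZERO, FHPS, LMFHP, PLD, TICHP, PICHT and TSI, there are:
\begin{enumerate}
\item an ordering satisfying MEAS that is not a lexicographic hybrid and does not have $k+1$ linear levels;
\item a preorder satisfying CONT whose comparisons are not determined by $T(d)-T(d')$, and which is therefore not a unanimity hybrid.
\end{enumerate}
\end{theorem}

\section{Discussion}

The results shorten the list of judgements an analyst has to defend. Suppose that preferences are complete, anonymous and continuous, and that ZERO and the invariance axioms are accepted. If no state is worse than death, it suffices that the ranking of one person's profiles does not depend on other people. Otherwise, the same is needed for a pair. In either case, two weights should be elicited for each health state. Fitting the QALY-PQALY form instead rules out, in advance, that productivity gains count for more in poor health.

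For incomplete or discontinuous preferences, the descriptive system matters. Under full SEP we may take $k=n-1$, so the conclusions of Theorems \ref{th:U} and \ref{th:L} are guaranteed exactly when $n>|A|$. A system with five three-level dimensions has 243 states and thus requires 244 people. If $3\le n\le|A|<\infty$, the axioms of Theorem \ref{th:levels} force exactly $n-1$ linear levels, unless the hierarchy ends earlier.

\section{Concluding remarks}

We have determined how much separability lies behind the compromises between QALYs and PALYs. With completeness and continuity, a pair suffices for any set of health states. When either is relaxed, the group must be as large as that set.

Our arguments rely on pooling lifetimes through TICHP. They do not address the families that are nonlinear in time, namely those in Theorems 9 and 10 of Hansen et al.\ (2024) and the power families of Hansen et al.\ (2026).

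\appendix
\section*{Appendix}

For an ordering, $\sgn(d,d')$ equals $1$, $0$ or $-1$ according as $d\succ d'$, $d\sim d'$ or $d\prec d'$. We use the theorem of Steinhaus (1920): if $P\subseteq\R$ is Borel and has positive measure, then $P+P$ contains an open interval. We also use that nonnegative additive functions on $\R_+$ are linear, and that continuous midpoint-preserving functions on an interval are affine (Acz\'el, 1966).

\subsection*{Preliminary lemmas}

\begin{lemma}\label{l:vac}
Under ZERO and TICHP, a distribution with a vacancy is indifferent to its permutations.
\end{lemma}
\textbf{Proof.} For any two individuals, with the others fixed,
$$[(x,t),(x',0)]\sim[(x,t),(x,0)]\sim[(x,0),(x,t)]\sim[(x',0),(x,t)].$$
Any other transposition is a composition of three such exchanges with the vacancy.\done

\begin{lemma}\label{l:sub}
Under ZERO and TICHP, each subset of a separable group $S\ne N$ is separable.
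\end{lemma}
\textbf{Proof.} It suffices to treat $S\setminus\{i\}$, where $i\in S$. Take two distributions that agree outside this set. The following operations, applied to both, preserve their comparison. First, give everybody outside $S$ the profile $(a_\ast,1,0)$. Second, exchange the profile of $i$ with that of some $j\notin S$, using Lemma \ref{l:vac}. Third, give $j$ the profile $(a_\ast,1,0)$. The resulting pair does not depend on the original common profiles.\done

\begin{lemma}\label{l:sign}
A Borel function $\sigma:(0,\infty)\to\{-1,0,1\}$ whose level sets are closed under addition is constant.
\end{lemma}
\textbf{Proof.} We have $\sigma(rt)=\sigma(t)$ for positive integers $r$, and hence for positive rationals. Some level set has positive measure, so it contains an open interval. The positive rational multiples of that interval cover $(0,\infty)$.\done

\begin{lemma}\label{l:w}
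Let an ordering satisfy SCONT, ZERO and TICHP. Suppose that $n\ge3$ and some individual is separable, or that $n=2$ and both are. Then solo distributions are ranked by $w(x)t$, for some $w$ that is continuous in productivity.
\end{lemma}
\textbf{Proof.} By Lemma \ref{l:vac} and separability, any profiles $e,e',f$ satisfy
\begin{equation}\label{eq:mon}
\sgn(\pop e,\pop{e'})=\sgn(\pop{e,f},\pop{e',f})=\sgn(\pop{f,e},\pop{f,e'}).
\end{equation}
Since $\pop{(x,s),(x,t)}\sim\pop{(x,s+t)}$, solo comparisons can be added. That is, $\pop{(x,s)}\succsim\pop{(x',s')}$ and $\pop{(x,t)}\succsim\pop{(x',t')}$ imply $\pop{(x,s+t)}\succsim\pop{(x',s'+t')}$, strictly if either premise is strict.

Let $o=\pop{(a_\ast,1,0)}$. By SCONT and Lemma \ref{l:sign}, $\sgn(\pop{(x,t)},o)$ does not depend on $t>0$. Call $x$ good, neutral or bad accordingly. Adding comparisons shows that longer life is strictly better at a good type and strictly worse at a bad one.

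If good types exist, fix one, $x^+$. Let $x$ be good and $t\ge0$. SCONT gives $\pop{(x,t/m)}\prec\pop{(x^+,1)}$ for a large integer $m$. Hence $o\precsim\pop{(x,t)}\prec\pop{(x^+,m)}$. By SCONT and connectedness of $[0,m]$, there is a unique $\tau(t)\ge0$ with $\pop{(x,t)}\sim\pop{(x^+,\tau(t))}$. The function $\tau$ is additive, so $\tau(t)=w(x)t$ with $w(x)>0$.

Symmetrically, if bad types exist, fix one, $x^-$. Each bad $x$ has a weight $w(x)<0$ with $\pop{(x,t)}\sim\pop{(x^-,-w(x)t)}$. Give neutral types weight zero. Then $w(x)t$ ranks solo distributions, and its values form an interval. The sets $\{p:w(a,p)\ge u\}$ and $\{p:w(a,p)\le u\}$ are closed, by SCONT if $u$ is in that interval and trivially otherwise. Thus $w(a,\cdot)$ is continuous.\done

We keep this notation. Let $\zeta(u)$ be $(x^+,u)$ for $u>0$, $(x^-,-u)$ for $u<0$, and $(a_\ast,1,0)$ for $u=0$. Write $[g,b]=\pop{\zeta(g),\zeta(-b)}$. Under the hypotheses of Lemma \ref{l:w}, two operations preserve indifference as well as $G^+$ and $G^-$:
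\begin{itemize}
\item \textit{conversion} of a separable individual's profile $(x,t)$ into $\zeta(w(x)t)$;
\item \textit{pooling} of profiles $\zeta(u),\zeta(u')$ with $uu'\ge0$ into $\zeta(u+u'),\zeta(0)$.
\end{itemize}
If there is a vacancy, Lemma \ref{l:vac} lets us pass every profile to a separable individual and convert it. Therefore
\begin{equation}\label{eq:red}
d\sim[G^+(d),G^-(d)]\quad\text{whenever $d$ has a vacancy.}
\end{equation}

In each characterization, the stated preferences satisfy the axioms by direct substitution. We prove the converses.

\subsection*{Proof of Theorem \ref{th:w}}

By Lemmas \ref{l:vac} and \ref{l:sub}, we may relabel individuals so that $\{1,2\}$, $\{1\}$ and $\{2\}$ are separable. Take $w$ from Lemma \ref{l:w}. We first show that, after rescaling its negative values, $E^w$ ranks distributions with a vacancy. This follows from \eqref{eq:red} unless both good and bad types exist, so assume they do.

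Give individual 3 the profile $\zeta(u)$ and pool it with that of individual 1 or 2. As $\{1,2\}$ is separable, this shows that comparisons among the $[g,b]$ are invariant under adding a common vector in $\R^2_+$. By \eqref{eq:mon}, they are strictly increasing in $g$ and strictly decreasing in $b$.

Since $[0,1]\prec[1,1]\prec[1,0]$, SCONT and connectedness give $u\in(-1,1)$ with $[1,1]\sim\pop{\zeta(u)}$. Cancelling the common part yields $\alpha,\beta>0$ with $[\alpha,\beta]\sim[0,0]$. Invariance and completeness give $[r\alpha,r\beta]\sim[0,0]$ for all positive rationals $r$. For real $\lambda>0$ and rational $r\in(0,\lambda)$, it follows that
$$[0,(\lambda-r)\beta]\precsim[\lambda\alpha,\lambda\beta]\precsim[(\lambda-r)\alpha,0].$$
Letting $r\uparrow\lambda$, SCONT gives $[\lambda\alpha,\lambda\beta]\sim[0,0]$. We may thus subtract multiples of $(\alpha,\beta)$ until one account is empty. Hence $[g,b]$ is ranked by $g-(\alpha/\beta)b$. Multiply the negative weights by $\alpha/\beta$.

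Now take any $d$. As $n\ge3$, $\pop{d_1,d_2}$ has a vacancy. It is therefore indifferent to a solo distribution with the same value of $E^w$. Since $\{1,2\}$ is separable, this replacement can be made within $d$. It preserves $E^w$ and creates a vacancy. Thus $E^w$ represents $\succsim$.\done

\subsection*{Proof of Theorem \ref{th:h}}

Take $w$ from Theorem \ref{th:w}. PICHT gives $w(a,p)+w(a,p')=2w(a,\frac{p+p'}2)$, so $w(a,\cdot)$ is affine. Set $q_0(a)=w(a,0)$ and $q_1(a)=w(a,1)$.

For independence, let $g(d)$ be the total lifetime at $a_\ast$, and $b(d)$ the total lifetime in other states. The function $g-b^2$ satisfies the four axioms other than SEP$_k$. Its ordering violates TSI, as it ties $(g,b)=(1,1)$ with $(0,0)$ but ranks $(2,2)$ lower. So no hybrid represents it. Ranking first by $\sum t_i$ and then by $\sum p_it_i$ violates only SCONT. The functions $\sum(t_i+p_i)$, $\sum t_i^2$ and $\sum p_i^2t_i$ violate only ZERO, TICHP and PICHT, respectively.\done

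\subsection*{Proof of Theorem \ref{th:F}}

Convert the profiles of the three separable individuals. Two of the resulting values have a nonnegative product, so pooling creates a vacancy. Hence the indifference in \eqref{eq:red} holds for every $d$. If there are no good types or no bad types, take $F(g,b)=g-b$. Otherwise, $[0,b]\precsim[g,b]\precsim[g,0]$, so SCONT gives a unique number $F(g,b)$ with $[g,b]\sim\pop{\zeta(F(g,b))}$. By \eqref{eq:mon}, $F$ has the required properties.

Under PLD there are no bad types. Two separable individuals can then always be converted and pooled, and \eqref{eq:red} gives $d\sim\pop{\zeta(E^w[d])}$.\done

\subsection*{Proof of Theorem \ref{th:S}}

\textit{Sufficiency.} A group with at least two members suffices by Theorem \ref{th:h}. Under PLD, two separable individuals give \eqref{eq:w} by Theorem \ref{th:F}, and PICHT makes the weights affine. Under ANON, if one individual is separable then all are.

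It remains to treat BASE and PLD when individual 1 is separable and $n>|A|$. Then $n\ge3$. Apply Lemma \ref{l:w} with $x^+=(a_\ast,1)$. By PLD, \eqref{eq:red} and PICHT, distributions with a vacancy are ranked by $E^w$, where $w\ge0$ is affine in productivity. We show that $d\sim\pop{\zeta(E^w[d])}$ for every $d$.

Case 1. Some $j\ne1$ has $w(x_j)>0$. Replace $d_1$ by the equivalent profile of type $x_j$, and transfer its lifetime to $j$. This creates a vacancy.

Case 2. Some $j\ne1$ has $w(x_j)=0<w(a_j,1)$. Then $p_j=0$. Let $d^\varepsilon$ result from raising $p_j$ to $\varepsilon$. For each $s>E^w[d]$ and all small $\varepsilon>0$, Case 1 gives $\pop{\zeta(E^w[d])}\precsim d^\varepsilon\precsim\pop{\zeta(s)}$. Apply CONT as $\varepsilon\downarrow0$, and then as $s\downarrow E^w[d]$.

Case 3. Every $j\ne1$ has $w(x_j)=w(a_j,1)=0$. None of these $n-1$ individuals is in full health, so two share a health state. Raising their productivities to one, and transferring the lifetime of one to the other, weakly improves $d$. Setting $t_2=0$ weakly worsens $d$. Both operations create a vacancy and preserve $E^w$, which proves the claim.

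\textit{Necessity.} Let $g,b$ be as in the proof of Theorem \ref{th:h}. The function $g-b^2$ satisfies BASE and ANON and makes every individual separable. The function $g+(g+b)^2$ satisfies BASE, PLD and ANON. Both orderings violate TSI, so neither is represented by a hybrid.

Finally, let $\mathcal S=\{\{1\}\}$ and $n\le|A|$. Fix distinct states $a^1=a_\ast,a^2,\dots,a^n$. Let $E[d]=g(d)+\min_it_i$ if $a_i=a^i$ for all $i$, and $E[d]=g(d)$ otherwise. For fixed profiles of the others, $E$ is a strictly increasing function of individual 1's contribution to $g$. So she is separable. The extra term is zero whenever ZERO, TICHP or PICHT applies. Restoring $j$ to full health adds $t_j\ge\min_it_i$ to $g$, so FHPS holds. CONT, LMFHP and PLD are immediate. Solo comparisons force a representing hybrid to be a positive multiple of $g$, but $E$ breaks ties in $g$.\done

\subsection*{Reduction to totals}

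Let $K_j$ be the set of vectors in $\R^I_+$ whose positive coordinates involve at most $j$ health states. Thus $T(D)=K_n$.

\begin{lemma}\label{l:T}
Let $2\le k\le n-1$, and let a preorder satisfy ANON, SEP$_k$, ZERO, TICHP and PICHT. Suppose that it satisfies CONT, or that it is complete and satisfies MEAS. Then $T(d)=T(d')$ implies $d\sim d'$. The induced preorder on $K_n$ satisfies
\begin{equation}\label{eq:can}
u\succsim u'\iff u+c\succsim u'+c\qquad(u,u'\in K_j,\ c\in K_{n-j},\ j\le k).
\end{equation}
\end{lemma}
\textbf{Proof.} By ANON and Lemma \ref{l:sub}, all groups with at most $k$ members are separable. Fix a health state and omit it from the notation. It suffices to prove, for $t,t'>0$, that
\begin{equation}\label{eq:merge}
\pop{(p,t),(p',t')}\sim\pop{(\bar p,t+t')},\qquad \bar p=\frac{pt+p't'}{t+t'}.
\end{equation}
Indeed, separability of pairs then reduces any distribution to one with at most one living person per health state. Such a distribution is determined by its totals, up to ANON and ZERO. Separability also gives \eqref{eq:can}.

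Suppose CONT holds, and label the pair so that $t\ge t'$. Using a vacancy, TICHP and PICHT give
$$\pop{(p,t),(p',t')}\sim\pop{(p,t-t'),(p',t'),(p,t')}\sim\pop{(p,t-t'),(\tfrac{p+p'}2,2t')}.$$
This preserves the totals and halves the productivity gap. Iterate. A subsequence converges to some $\pop{(\bar p,s),(\bar p,t+t'-s)}$, so CONT and TICHP yield \eqref{eq:merge}.

Suppose instead that completeness and MEAS hold. Let
$$s(p,t)=\pop{(1,pt),(0,(1-p)t)},\qquad\rho(p,t)=\sgn(\pop{(p,t)},s(p,t)).$$
Consider the three distributions
$$\pop{(p,t),(p',t')},\qquad\pop{(p,t),(1,p't'),(0,(1-p')t')},\qquad s(\bar p,t+t').$$
The comparison of the first with the second has sign $\rho(p',t')$. That of the second with the third has sign $\rho(p,t)$. To see this, add $(1,p't')$ to both sides of the comparison defining $\rho(p,t)$, and combine the profiles of productivity one in $s(p,t)$ and the addition. Both sides again involve two people, so we may do the same with $(0,(1-p')t')$. Consequently, if $\rho(p,t)=\rho(p',t')$, the first and third distributions compare with that sign.

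Taking $p=p'$, Lemma \ref{l:sign} shows that $\rho(p,t)=\rho(p)$ does not depend on $t>0$. Taking $t=t'$, PICHT and TICHP show that the level sets of $\rho$ are closed under midpoints. As $\rho(0)=\rho(1)=0$, $\rho$ vanishes at dyadic rationals. The Borel sets where $\rho=1$ and $\rho=-1$ thus contain no open interval, and are null by Steinhaus' theorem. Each $p\in(0,1)$ is therefore the midpoint of two zeros of $\rho$. Hence $\rho=0$, and both sides of \eqref{eq:merge} are indifferent to $s(\bar p,t+t')$.\done

\subsection*{Proof of Theorems \ref{th:U} and \ref{th:L}}

Here $K_k=\R_+^I$. Applying \eqref{eq:can} one health state at a time shows that comparisons are invariant under adding any vector of $\R^I_+$. Let $C=\{u-u':u\succsim u'\}$. If $y-y'=u-u'$ and $u\succsim u'$, then $y+u'=u+y'\succsim u'+y'$, so $y\succsim y'$. Thus $y\succsim y'$ if and only if $y-y'\in C$. Moreover, $0\in C$ and $C+C\subseteq C$.

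Assume CONT, and let $z^m\in C$ converge to $z$. Choose $y\geq0$ so that $y+z$ and all $y+z^m$ are strictly positive. Strictly positive totals are realized continuously by assigning one person to each health state. Hence $y+z\succsim y$, and $C$ is closed. Under TSI it is a closed convex cone, and so an intersection of sets $\{z:E(z)\ge0\}$ with $E$ linear. This proves Theorem \ref{th:U}.

Assume completeness and MEAS. Write $z^+,z^-$ for the positive and negative parts of $z$. Lemma \ref{l:sign}, applied to $\lambda\mapsto\sgn(\lambda z^+,\lambda z^-)$, shows that $C$ is a convex cone. Also, $C\cup(-C)=\R^I$. If $C=\R^I$, the depth is zero. Otherwise, separation gives a nonzero linear $E_1$ that is nonnegative on $C$. Then $E_1(z)>0$ implies $-z\notin C$, so $z$ is a strict improvement. Repeat the argument within $\ker E_1$, extending each new functional linearly to $\R^I$. The process stops after at most $2|A|$ steps, proving Theorem \ref{th:L}.\done

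\subsection*{Proof of Theorem \ref{th:levels}}

We work on $K_n$, using Lemma \ref{l:T}, and identify hybrids with linear functionals on $\R^I$. The support $\supp z\subseteq I$ is the set of nonzero coordinates of $z$, the space $\R^J$ consists of the vectors supported in $J$, and $e_i$ is a unit vector.

For a linear map $M$ on $\R^I$, a set $J$ is \textit{independent} if $\R^J\cap\ker M=\{0\}$. A \textit{basis} is a maximal independent set. Any two bases are linked by exchanges of one element at a time. A \textit{circuit} is a nonzero vector in $\ker M$ with minimal support. That support has at most $\operatorname{rank}M+1$ elements.

We need the following facts about a nonempty polyhedron $\{u\ge0:M(u)=b\}$ (e.g., Schrijver, 1986). Its vertices are its points with independent support. Adjacent vertices differ by a circuit, and the union of their supports is dependent and has at most $\operatorname{rank}M+1$ elements. The graph of vertices is connected. If a linear functional attains its maximum, each nonoptimal vertex has an adjacent vertex of larger value.

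For $|\supp z|\le k+1$, define $\sigma(z)=\sgn(z^+,z^-)$. Note that $\sigma(-z)=-\sigma(z)$. A pair $y,y'\in K_n$ with $|\supp(y-y')|\le k+1$ is \textit{regular} if $\sgn(y,y')=\sigma(y-y')$.

\medskip\noindent\textit{Step 1. Regular pairs.} The first three statements concern pairs that differ in at most $k+1$ coordinates.

(R1) \textit{A pair $u+c,u'+c$ as in \eqref{eq:can} is regular.} Cancel $c$, and then cancel $\min(u,u')$ one health state at a time.

(R2) \textit{If $y\ge y'$, the pair is regular. Its sign is $1$ if $\sigma(e_i)=1$ for some $i\in\supp(y-y')$, and $0$ otherwise.} Raising one coordinate is regular by (R1) with $j=1$. By Lemma \ref{l:sign} and PLD, $\sigma(\lambda e_i)=\sigma(e_i)\ge0$ for $\lambda>0$. Now raise coordinates one at a time, from $y'$ to $y$ and from $0$ to $y-y'$.

(R3) \textit{If $y,y'\in\R_+^J$, $|J|\le k+1$, and $y'$ vanishes somewhere on $J$, the pair is regular.} By (R2), we may assume that $y_i<y'_i$ for some $i$. Subtracting $y_ie_i$ puts both vectors in $K_k$, so (R1) applies.

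(R4) \textit{Let $\operatorname{rank}M\le k$, and let $y\in K_n$ have dependent support. There is a circuit $c$, supported in $\supp y$, with the following property. If $z\in\{c,-c\}$ has a negative entry and $\lambda$ is maximal subject to $y+\lambda z\ge0$, then $y,y+\lambda z$ is a regular pair.} Note that this move shrinks the support.

Choose $J\subseteq\supp y$ of size $\min\{k+1,|\supp y|\}$, containing both coordinates of some health state if $\supp y$ does. It is dependent, so it supports a circuit $c$. If $J$ involves at most $k$ health states, apply (R1) with $u$ the part of $y$ in those states. Otherwise, $|J|=k+1$ and $y$ has at most one positive coordinate per state. If $z\le0$, apply (R2). If some $z_i>0$, let $u$ be the restriction of $y$ to $J\setminus\{i\}$. Then $u,u+\lambda z\in K_k$ and $y-u\in K_{n-k}$, so (R1) applies.

\medskip\noindent\textit{Step 2. Adding signs.} Suppose that $z^1+z^2+z^3=0$, that each support has at most $k+1$ elements, and that their union $J$ has at most $k+2$. We claim that if all three signs $\sigma(z^r)$ are nonnegative, then all are zero.

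Form a triangle with successive increments $z^1,z^2,z^3$. Translate it so that its vertices $y^1,y^2,y^3\in\R_+^J$ have coordinatewise minimum zero. If its three sides are regular pairs, the claim follows from transitivity.

Suppose $|J|\le k+1$. If two vertices vanish somewhere on $J$, (R3) applies to all sides. Otherwise, one vertex is $0$ and the others are strictly positive on $J$. One increment is then strictly negative on $J$. Its sign is nonnegative, so (R2) gives $\sigma(e_i)=0$ throughout $J$. Hence all of $\R_+^J$ is indifferent to $0$, and $\sigma$ vanishes on $\R^J$.

Suppose $|J|=k+2$. For each side, choose a coordinate in $J$ at which its endpoints agree. The third vertex differs there, so the three chosen coordinates are distinct. Call a side \textit{low} if its endpoints are zero at its chosen coordinate. Replacing each $y^r$ by $\max(y^1,y^2,y^3)-y^r$ and reversing the orientation preserves the three increments, up to order. It also interchanges low and non-low sides. We may therefore assume that the sides $y^1y^2$ and $y^1y^3$ are low, at coordinates $i$ and $i'$. They are regular by (R3), applied to $J\setminus\{i\}$ and $J\setminus\{i'\}$. Cancelling the chosen coordinate of the third side puts $y^2$ and $y^3$ in $K_k$, so that side is regular by (R1). This proves the claim.

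We have obtained an \textit{addition rule}. Under the above bounds on the supports of $z$, $z'$ and $z+z'$, the inequalities $\sigma(z),\sigma(z')\ge0$ imply $\sigma(z+z')\ge0$, strictly if either is strict. With MEAS and Lemma \ref{l:sign}, it follows that $\sigma(\lambda z)=\sigma(z)$ for $\lambda>0$.

\medskip\noindent\textit{Step 3. Constructing the next level.} Suppose that $\succsim$ has $j$ linear levels $L=(E_1,\dots,E_j)$, where $0\le j<k$. This holds trivially for $j=0$. It suffices to show that $\succsim$ is the lexicographic hybrid defined by $L$, or has $j+1$ linear levels.

Fix a basis $B$ for $L$. For each $i\notin B$, choose a circuit $c_i$ supported in $B\cup\{i\}$, with $\sigma(c_i)\ge0$. These circuits form a vector space basis of $\ker L$. Combinations of two of them have at most $j+2\le k+1$ nonzero coordinates, and three of them involve at most $k+2$.

Suppose first that all $\sigma(c_i)=0$. After one exchange in $B$, each circuit attached to the new basis is a combination of at most two old ones. It has sign zero by Step 2. Every circuit is attached to some basis, up to a multiple, so all circuits of $L$ have sign zero. By (R4), each $y\in K_n$ is indifferent to a vertex of $\{u\ge0:L(u)=L(y)\}$. These vertices lie in $K_k$, so adjacent ones are indifferent by (R1). Hence $L(y)=L(y')$ implies $y\sim y'$, and $\succsim$ is the lexicographic hybrid defined by $L$.

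Suppose now that some $\sigma(c_i)=1$. Write $i\rhd i'$ if $\sigma(c_i-\lambda c_{i'})=1$ for all $\lambda>0$. This relation is irreflexive. It is transitive by the addition rule, since
$$c_i-\lambda c_{i''}=(c_i-c_{i'})+(c_{i'}-\lambda c_{i''}).$$
Also, $i\rhd i'$ implies $\sigma(c_i)=1$. As $I$ is finite, there is $i_0$ with $\sigma(c_{i_0})=1$ such that no $i$ satisfies $i\rhd i_0$.

If $\sigma(c_i-\lambda c_{i_0})\ge0$, the addition rule makes the sign $1$ at every smaller $\lambda$. Therefore
$$E(c_i)=\sup\{\lambda\in\R:\sigma(c_i-\lambda c_{i_0})\ge0\}$$
is finite, and the sign is $1$ below this value and $-1$ above it. In particular, $E(c_{i_0})=1$. Extend $E$ linearly to $\R^I$, and let $M=(L,E)$. Its rank is $j+1\le k$.

Call a basis $B'$ for $M$ \textit{consistent} if $\sigma(z)=1$ whenever $z\in\ker L$, $E(z)>0$, and $z$ has at most one nonzero coordinate outside $B'$. By construction, $B\cup\{i_0\}$ is consistent.

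Consistency survives an exchange that brings an element $i$ into $B'$. Indeed, a vector $z$ to be tested for the new basis is either already covered, or supported in $B'\cup\{i,i'\}$ with $i'\notin B'\cup\{i\}$. In the latter case, choose $z'$ supported in $B'\cup\{i\}$ with $z'_i=z_i$ and $M(z')=M(z)/2$. Consistency of $B'$ gives $\sigma(z')=\sigma(z-z')=1$, and the addition rule gives $\sigma(z)=1$. Thus all bases are consistent. In other words,
\begin{equation}\label{eq:good}
z\in\ker L,\quad E(z)>0,\quad\dim(\R^{\supp z}\cap\ker M)\le1\quad\Longrightarrow\quad\sigma(z)=1.
\end{equation}

\noindent\textit{Step 4. The new level ranks arbitrary distributions.} Let $y,y'\in K_n$ satisfy $L(y)=L(y')$ and $E(y)>E(y')$. We show that $y\succ y'$.

Apply (R4) repeatedly to $y$ and $M$. Each time, orient the circuit so that it has a negative entry and a nonpositive sign. This is possible by (R2) if its nonzero entries share a sign, and trivially otherwise. The moves preserve $M(y)$ and weakly worsen $y$. We may thus assume that $J=\supp y$ is independent for $M$.

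Let $R(u)=\sum_{i\notin J}u_i$. If $R(y')=0$, then $y,y'\in\R_+^J\subseteq K_k$, and \eqref{eq:good} and (R1) give $y\succ y'$. Otherwise, set
$$\varepsilon=\frac{E(y)-E(y')}{R(y')},\qquad M'=(L,E+\varepsilon R),\qquad Q=\{u\ge0:M'(u)=M'(y)\}.$$
Then $y'\in Q$, and $E(u)=E(y)-\varepsilon R(u)$ on $Q$. Since $J$ is independent for $M$, $y$ is the unique maximizer of $E$ on $Q$.

A circuit $z$ of $M'$ has two properties. First, if $E(z)\ge0$, it has a negative entry, as otherwise $y+z$ would be another maximizer. Second, if $E(z)>0$, then $\sigma(z)=1$. Indeed, $\R^{\supp z}\cap\ker M'$ has dimension one, so $\R^{\supp z}\cap\ker L$ has dimension at most two. As $E$ is nonzero on the latter space, \eqref{eq:good} applies.

Now apply (R4) repeatedly to $y'$ and $M'$. Orient each circuit so that $E(z)>0$, or so that $E(z)=0$ and $\sigma(z)\ge0$. We reach a vertex of $Q$. From there, follow adjacent vertices with increasing $E$ until $y$ is reached. These last moves are regular by (R3). Every move is a weak improvement, and every move that raises $E$ is a strict one. Since $E(y)>E(y')$, we conclude that $y\succ y'$. Hence $(L,E)$ gives $j+1$ linear levels.\done

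\subsection*{Proof of Theorem \ref{th:sharp}}

Partition $A$ into nonempty classes $A_1=\{a_\ast\},A_2,\dots,A_{k+1}$. Let $Y(d)=(y_0,\dots,y_{k+1})$, where $y_0=\sum p_it_i$ and, for $h\ge1$, $y_h$ is the total lifetime in $A_h$. Write $\Sigma=y_1+\dots+y_{k+1}$, and define
$$E_h=y_0+\Sigma-\tfrac12y_{h+1}\quad(h=1,\dots,k),\qquad\varphi=\min\{y_1-y_2,\ 2y_1-3y_2\}.$$
The $E_h$ are hybrids. Both relations below are defined by positively homogeneous functions of $Y$, so they satisfy ANON, ZERO, TICHP, PICHT and TSI.

Suppose $d,d'$ differ only for a group of at most $k$ people. In each distribution, some class contains no member of that group. Hence $Y(d)-Y(d')$ belongs to the closed cone
$$Z=\{z\in\R^{k+2}:\min_{h\ge1}z_h\le0\le\max_{h\ge1}z_h\}.$$

We also fix a representative state in each class, and let $P$ be the set of strictly positive totals on these $k+1$ states. They are attainable because $n\ge k+1$. The set $P$ is open in $\R^{2k+2}$, and $Y$ defines a linear map from that space onto $\R^{k+2}$. Let $P'$ and $P''$ be the nonempty open subsets where $y_1>2y_2$ and $y_1<2y_2$. Then $\varphi=y_1-y_2$ on $P'$, and $\varphi=2y_1-3y_2$ on $P''$.

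\medskip\noindent\textit{Statement 1.} Rank distributions lexicographically by $(E_1,\dots,E_k,\varphi)$. MEAS holds. Each improvement required by FHPS or PLD either leaves $Y$ unchanged, or raises some $E_h$ without lowering any. An improvement required by LMFHP raises them all. So these axioms hold.

If $z\in Z$ and all $E_h(z)=0$, then $z_2=\dots=z_{k+1}$, so $z_1z_2\le0$. As $\varphi$ is strictly increasing in $y_1$ and strictly decreasing in $y_2$, its change has the sign of $z_1-z_2$. Comparisons with a difference in $Z$ therefore depend only on that difference. This gives SEP$_k$.

Let $H$ be a hybrid that is constant on indifference classes, as every linear level must be. Solo comparisons show that its weights are constant on each $A_h$, so $H$ is determined by its values on $P$. Small changes within $P'$ show that it lies in the span of $E_1,\dots,E_k,y_1-y_2$. Small changes within $P''$ show that it lies in the span of $E_1,\dots,E_k,2y_1-3y_2$. Since $E_1,\dots,E_k,y_1,y_2$ are linearly independent, $H$ lies in the span of $E_1,\dots,E_k$. Thus there cannot be $k+1$ linear levels. As $\varphi$ breaks ties in $(E_1,\dots,E_k)$, the ordering is not a lexicographic hybrid either.

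\medskip\noindent\textit{Statement 2.} Add the hybrid $E_{k+1}=(2k+2)y_0+(2k+1)\Sigma$. The common kernel of $E_1,\dots,E_{k+1}$ in $\R^{k+2}$ is spanned by $v=(-k-\frac12,1,\dots,1)$. It meets $Z$ only at zero. By compactness, there is $\mu>0$ such that
$$\mu\sum_{h=1}^{k+1}E_h(z)\ge5\|z\|_\infty\quad\text{whenever $z\in Z$ and all $E_h(z)\ge0$.}$$
Let $\psi=\varphi+\mu\sum_hE_h$. Declare $d\succsim d'$ when each of $E_1,\dots,E_{k+1},\psi$ is at least as large at $d$ as at $d'$. This preorder satisfies CONT.

Since $|\varphi(y+z)-\varphi(y)|\le5\|z\|_\infty$, the condition on $\psi$ is redundant when the difference lies in $Z$. Such comparisons are decided by the hybrids $E_h$ alone, which gives SEP$_k$, FHPS, LMFHP and PLD.

Finally, choose a small change in the totals of the representative states whose image under $Y$ is a positive multiple of $v$. It leaves every $E_h$ unchanged. Within $P'$ it also leaves $\psi$ unchanged, whereas within $P''$ it lowers $\psi$. The same change in totals is thus a matter of indifference at one distribution and a strict loss at another.\done

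\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Acz\'el, J. (1966). \textit{Lectures on Functional Equations and Their Applications}. Academic Press.

Beluhov, N. (2026). Translation orders on grids. arXiv:2608.05847.

Blackorby, C., Bossert, W., Donaldson, D. (2002). Utilitarianism and the theory of justice. In \textit{Handbook of Social Choice and Welfare}, vol.\ 1. Elsevier.

Bleichrodt, H., Miyamoto, J. (2003). A characterization of quality-adjusted life-years under cumulative prospect theory. \textit{Mathematics of Operations Research} 28, 181--193.

Debreu, G. (1960). Topological methods in cardinal utility theory. In \textit{Mathematical Methods in the Social Sciences}. Stanford University Press.

Dubra, J., Maccheroni, F., Ok, E.A. (2004). Expected utility theory without the completeness axiom. \textit{Journal of Economic Theory} 115, 118--133.

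Gorman, W.M. (1968). The structure of utility functions. \textit{Review of Economic Studies} 35, 367--390.

Hansen, K.S., Moreno-Ternero, J.D., {\O}sterdal, L.P. (2024). Productivity and quality-adjusted life years: QALYs, PALYs and beyond. arXiv:2404.04121. Journal version: \textit{Journal of Health Economics} 95, 102885.

Hansen, K.S., Moreno-Ternero, J.D., {\O}sterdal, L.P. (2026). Integrating equity and productivity in health evaluation. arXiv:2605.01763.

Hausner, M., Wendel, J.G. (1952). Ordered vector spaces. \textit{Proceedings of the American Mathematical Society} 3, 977--982.

Hougaard, J.L., Moreno-Ternero, J.D., {\O}sterdal, L.P. (2013). A new axiomatic approach to the evaluation of population health. \textit{Journal of Health Economics} 32, 515--523.

Kraft, C.H., Pratt, J.W., Seidenberg, A. (1959). Intuitive probability on finite sets. \textit{Annals of Mathematical Statistics} 30, 408--419.

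Miyamoto, J.M., Wakker, P.P., Bleichrodt, H., Peters, H.J.M. (1998). The zero-condition: A simplifying assumption in QALY measurement and multiattribute utility. \textit{Management Science} 44, 839--849.

{\O}sterdal, L.P. (2005). Axioms for health care resource allocation. \textit{Journal of Health Economics} 24, 679--702.

Schrijver, A. (1986). \textit{Theory of Linear and Integer Programming}. Wiley.

Steinhaus, H. (1920). Sur les distances des points dans les ensembles de mesure positive. \textit{Fundamenta Mathematicae} 1, 93--104.

\endgroup
\end{document}
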